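\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\skal}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Parallel Null Lines and Topology]{Parallel Null Lines and the Topology of Compact Lorentzian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C12, 53C29, 57R30}
\keywords{Lorentzian geometry, Riemannian foliation, Ricci curvature, fundamental group}

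\begin{abstract}
Let $X$ be a compact, orientable and time-orientable Lorentzian manifold with a parallel lightlike line bundle, and suppose that the Ricci curvature is non-negative along the orthogonal foliation. We prove that $1\le b_1(X)\le\dim X$, and that the upper bound is attained only if $X$ is homeomorphic to a torus. L\"arz obtained these bounds for foliations that are defined by a closed form and have a compact leaf. We remove both assumptions. Moreover, $\pi_1(X)$ is virtually polycyclic, and its Hirsch length is bounded in terms of the screen holonomy.
\end{abstract}
\maketitle

\section{The Class of Almost Decent Spacetimes}

Throughout, $(X,g)$ is a compact Lorentzian manifold of dimension $n+2\ge3$ with Levi-Civita connection $\nabla$.\footnote{Manifolds are smooth and connected, and $X$ is orientable and without boundary.} We use the terminology of \cite{La}.

\begin{definition}
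Let $V$ be a nowhere vanishing lightlike vector field and put $\Xi:=\R V$. Then $(X,g,V)$ is \emph{almost decent} if $\nabla V=\alpha\otimes V$ for a $1$-form $\alpha$. It is \emph{decent} if, in addition, $\alpha|_{\Xi^\perp}=0$.
\end{definition}

Every time-orientable Lorentzian manifold with a parallel lightlike line bundle is almost decent. The form $\theta:=g(V,\cdot)$ satisfies $d\theta=\alpha\wedge\theta$. Its kernel $\Xi^\perp$ is therefore tangent to a foliation $\mathcal X^\perp$, and $X$ is decent precisely if $\theta$ is closed. By a \emph{leaf} we mean a leaf of $\mathcal X^\perp$, and by an \emph{orbit} an orbit of the flow $\phi_s$ of $V$. From now on $(X,g,V)$ is almost decent and satisfies
\begin{equation}\label{ric}
\Ric(W,W)\ge0\qquad\text{for all }W\in\Xi^\perp .
\end{equation}

L\"arz \cite[Cor.~3.2]{La} proved $1\le b_1(X)\le\dim X$ if $X$ is decent and has a compact leaf. For parallel $V$ and compact leaves, Schliebner \cite{Sc} showed that $b_1(X)=\dim X$ forces $X$ to be a torus up to a finite cover. Hounnonkpe and Kalivogui \cite{HK} proved that $\pi_1(X)$ is polycyclic if $X$ is decent and $4$-dimensional with compact, transversely flat leaves. In these results the leaves are the fibers of a bundle over the circle. Related work without this assumption concerns flat metrics \cite{GK}, locally homogeneous plane waves \cite{HKMZ} and dimension three \cite{Ze}.

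We show in Thm.~\ref{main} that \eqref{ric} alone suffices. The leaves may then be dense, spiral onto compact leaves, or grow exponentially. Section 2 describes the leaves in minimal sets, Section 3 treats foliations with a compact leaf, and Section 4 treats minimal foliations with holonomy.

Fix a complement $S$ of $\Xi$ in $\Xi^\perp$, and let $Z\perp S$ be the lightlike field with $\theta(Z)=1$. Let $g^R$ be the Riemannian metric which equals $g$ on $S$ and for which $V,Z$ are orthonormal and orthogonal to $S$. Lengths and the distance $d$ are measured inside the leaves, or their coverings, using $g^R$.

On each leaf the orbits form a Riemannian flow with bundle-like metric $g^R$. Its transverse Levi-Civita connection is the screen connection $\nabla^S$, and its transverse Ricci tensor is $\Ric|_{S\times S}$ \cite[Lemma 2.3, Cor.~2.7, Sec.~3]{La}. Since $d\alpha\wedge\theta=0$, the form $\alpha$ is closed along the leaves. Thus $R(Y_1,Y_2)V=0$ for $Y_1,Y_2\in S$, and the pair symmetry of $R$ gives
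\begin{equation}\label{basiccurv}
R^S(V,\cdot)=0\quad\text{on all of }TX .
\end{equation}

On the universal cover $\tilde L$ of a leaf $L$ we write $\alpha=d\log f$. Then $V_0:=V/f$ is parallel along $\tilde L$. The holonomy of $\mathcal X^\perp$ along a path from $p$ to $q$ has derivative $f(q)/f(p)$ with respect to $\theta$. Note that $\log f$ is Lipschitz with a constant independent of the leaf.

\section{Transverse Geometry of the Leaves}

Let $M$ be a covering space of a leaf. It is complete, so we can use the following standard property of Riemannian foliations \cite{Re,BH}, which we call \emph{sliding}. Let $c$ be a horizontal path, i.e., one tangent to $S$, from $p$ to $q$. From each point of the orbit of $p$ there starts a horizontal path with the same projection to the local orbit spaces, hence of the same length. The endpoints define an increasing diffeomorphism between the parametrized orbits of $p$ and $q$. Likewise, any path can be replaced by a horizontal one with the same initial point and transverse length, ending on the orbit of its endpoint.

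Consequently, the distance $d^T(p,q)$ from $p$ to the orbit of $q$ is a pseudo-metric, and any two orbits in $M$ are at finite Hausdorff distance.

\begin{lemma}\label{weil}
Either all orbits in $M$ are relatively compact, or all are properly embedded lines. In the second case $M$ is an $\R$-bundle over its orbit space, which is a complete Riemannian manifold.
\end{lemma}

\begin{proof}
We argue as in Weil's lemma on one-parameter groups. Suppose that, say, the forward orbit of $p$ has a limit point $q$, and let $A$ be the closure of the orbit of $p$. By sliding along short paths, the forward orbit of each point of $A$ enters the open ball $B(q,1)$ at arbitrarily late times. Since $A\cap\overline{B(q,1)}$ is compact, its points return to $B(q,1)$ at times in a fixed interval $[1,s]$. Hence the forward orbit of $p$ is bounded. So is the full orbit of $q$, and therefore every orbit.

In the second case the orbits are closed and have no holonomy, which gives the fibration \cite{Re}.
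\end{proof}

A function is \emph{basic} if it is constant on orbits. We write $\Delta^T$ for the Laplacian of the local orbit spaces. The next lemma is the transverse form of the comparison and splitting theorems in \cite{CG}.

\begin{lemma}\label{split}
\begin{enumerate}
\item The distance $d_H$ from a non-empty union of orbits $H\subset M$ is basic, and $\Delta^Td_H\le(n-1)/d_H$ on $\{d_H>0\}$ in the barrier sense.
\item Let $c:\R\to M$ be horizontal with $d^T(c(s),c(t))=|s-t|$. Then there is a smooth basic function whose gradient is a $\nabla^S$-parallel unit field tangent to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest path from $p$ to $\bar H$ is a horizontal geodesic. The local orbit spaces along it glue to a Riemannian $n$-manifold with $\Ric\ge0$ around the projected geodesic, and nearby curves lift to horizontal curves of equal length. The projected geodesic thus minimizes among nearby curves and has no interior conjugate points. Calabi's barriers now give (1).

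For (2), the two Busemann functions $\lim_{t\to\infty}(d^T(\cdot,c(\pm t))-t)$ are basic, and superharmonic on the local orbit spaces by (1). Their sum is non-negative and vanishes on $c$. By the maximum principle it vanishes identically. Hence both are harmonic with unit gradient, and Bochner's formula shows that the gradient is parallel.
\end{proof}

\begin{corollary}\label{ends}
Every leaf has at most two ends. Either all leaves are dense, or the closure of every leaf contains a compact leaf.
\end{corollary}

\begin{proof}
An $\R$-bundle over a connected manifold has at most two ends. So suppose that the orbits in $L$ are relatively compact and that $L$ has at least two ends. Then $d^T$-minimizing segments between points far out in two ends meet a fixed compact union of orbits. They subconverge to a line as in Lemma \ref{split}(2). The resulting function is a Riemannian submersion $L\to\R$, so $L$ is again an $\R$-bundle.

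By Duminy's theorem \cite{Du}, an exceptional minimal set of a $C^2$ foliation of codimension one contains a leaf with a Cantor set of ends. Hence every minimal set is a compact leaf or all of $X$.
\end{proof}

For $p$ in a leaf $L$ let $E_p\subset S_p$ be the fixed space of the restricted holonomy group of $\nabla^S|_L$. Put $k(p):=\dim E_p$. This number is constant on leaves.

\begin{lemma}\label{rank}
The function $k$ is upper semicontinuous. The spaces $E_p$ vary continuously on any set where $k$ is constant, and smoothly if this set is open or a one-sided collar of a leaf. Moreover, $k$ is constant on the closure in $X$ of any orbit.
\end{lemma}

\begin{proof}
The space $E_p$ is cut out by the parallel transports along finitely many loops which are contractible in $L$. These loops lift to smooth families of contractible loops in the nearby leaves. This gives the first two claims.

By the Ambrose--Singer theorem and \eqref{basiccurv}, the holonomy algebra of $\nabla^S|_L$ is spanned by curvature operators transported along horizontal paths. Describe such a path by its development in a frame at $p$, and move the frame parallel along the orbit. By sliding, the matrices of these operators do not change. They are therefore the same at every limit frame.
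\end{proof}

A parallel orthonormal frame of $E$ over $\tilde L$ is the gradient of a basic map $D:\tilde L\to\R^k$, which we call a \emph{developing map}. It is a Riemannian submersion, hence a trivial fiber bundle. It is equivariant for a homomorphism $\pi_1(L)\to\Isom(\R^k)$. The first part of the next proposition adapts an argument of Adams and Stuck \cite{AS}.

\begin{proposition}\label{tame}
Let $\mathcal M$ be a minimal set of $\mathcal X^\perp$. Then $k$ is constant on $\mathcal M$, and there is $d_0$ such that the following holds for every leaf $L\subset\mathcal M$.
\begin{enumerate}
\item The fibers of $D$ have $d^T$-diameter at most $d_0$.
\item $\tilde L$ is diffeomorphic to $\R^m\times N$, where $N$ is compact and simply connected and $m\in\{k,k+1\}$.
\item $K:=\pi_1(L)$ is finitely generated and virtually nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
Semicontinuity and minimality show that $k$ is constant on $\mathcal M$. Along a horizontal geodesic $D$ is affine, so a $d^T$-minimizing segment between points of one fiber is orthogonal to $E$. If (1) fails, there are such segments $c_j:[-j,j]\to\tilde L_j$. Their images in $X$ subconverge to a horizontal geodesic $c\perp E$ in a leaf $L\subset\mathcal M$.

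The lift of $c$ to $\tilde L$ is $d^T$-minimizing. Indeed, a shortcut would form with a piece of $c$ a contractible loop in $L$. This loop would lift to the nearby leaves and shorten $c_j$. Lemma \ref{split}(2) now gives $\dot c\in E$, a contradiction.

If the orbits in $\tilde L$ are relatively compact, the fiber $N$ of $D$ is compact and $m=k$. Then $K$ acts properly on $\R^k$, so it is finitely generated and virtually abelian by Bieberbach's theorem. Otherwise the orbit space of $\tilde L$ is a Riemannian product $Q=\R^k\times N$ with $N$ compact, and $m=k+1$.

In this case let $G$ be the closure of the image of $K$ in $\Isom(Q)=\Isom(\R^k)\times\Isom(N)$, and let $K_0\subset K$ be the preimage of $G^0$. The group $K/K_0\cong G/G^0$ is finitely generated and virtually abelian \cite[Sec.~4]{FY}. The orthonormal frames of $S$ lying over one $G^0$-orbit of frames of $Q$ form an $\R$-bundle $\tilde T\to G^0$. The quotient $T=\tilde T/K_0$ is an orbit closure in the frame bundle of $S|_L$. If the orbits in $L$ are proper, then $T$ is a line and $K_0=1$.

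If they are not, $T$ is compact by Lemma \ref{weil} and carries a Lie flow with dense orbits. By \cite{Ca}, $T$ is a torus and $G^0$ is abelian, say $G^0=\R^a\times(\text{torus})$. Thus $K_0$ is finitely generated abelian of rank $a+1$, and there is a $K$-equivariant surjection $K_0\otimes\R\to\R^a$. All eigenvalues of the adjoint representation of $\Isom(Q)$ have modulus one. Hence $K$ acts on $K_0$ modulo torsion by matrices in $GL(a+1,\Z)$ with $a$ eigenvalues of modulus one. As the determinant is $\pm1$, all eigenvalues have modulus one. They are roots of unity by Kronecker's theorem, and (3) follows.
\end{proof}

\begin{lemma}\label{forms}
On a compact leaf $L$ there are a positive multiple $V'$ of $V$ and a $1$-form $\eta$ with $\eta(V')=1$ and $\mathcal L_{V'}\eta=0$. Each class in $H^1(L,\R)$ has a representative $\omega$ such that either $\omega(V)$ has no zeros, or $\omega=g(\xi,\cdot)$ for a $\nabla^S$-parallel section $\xi$ of $S|_L$.
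\end{lemma}

\begin{proof}
We first show that a closed basic $1$-form differs from a parallel one by the differential of a basic function. Let $\psi$ be its primitive on $\tilde L$. By Prop.~\ref{tame}(1), $\bar\psi(x):=\sup_{D^{-1}(x)}\psi$ is a finite Lipschitz function on $\R^k$. It has the same periods under $\pi_1(L)$ as $\psi$. Its convolutions with Gaussians of growing variance keep these periods, have bounded gradients, and have Hessians tending to zero. Up to constants they subconverge to a linear function $\lambda$. Then $\psi-\lambda\circ D$ descends to $L$, as required.

By \cite{Do}, $L$ has a bundle-like metric with the same transverse part whose mean curvature form $\kappa$ is basic, hence closed. After rescaling the metric along the orbits by a basic function, $\kappa$ is parallel. Then $\operatorname{div}\kappa^\sharp=-|\kappa|^2$, and integration gives $\kappa=0$. So the unit field $V'$ is Killing, and we let $\eta$ be its dual form.

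A harmonic form $\omega$ is invariant under $V'$, so $\omega(V')$ is constant. If this constant is zero, then $\omega$ is basic and the first paragraph applies.
\end{proof}

\section{Ricci Comparison near Compact Leaves}

So far we have used only the geometry along the leaves. The following doubling estimate for the Lorentzian volume uses that $\Xi$ is parallel in all directions.

\begin{lemma}\label{doubling}
Let $H\subset X$ be an open union of orbits and $\Omega\subset X$ a Borel union of leaves. Let $d_H\in[0,\infty]$ be the distance to $H$ inside the leaves. For $0<a<b$ there is $C=C(n,a,b)$ such that for all $r>0$
\[
\vol(\Omega\cap\{d_H\le br\})\le C\vol(\Omega\cap\{d_H\le ar\}).
\]
\end{lemma}

\begin{proof}
Choose a non-increasing $C^2$ function $G$ which is constant near $0$ and equals a positive multiple of $(2b-s)_+^q$ for $s\ge a$. If $q$ and the multiple are large, then
\[
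\Lambda(s):=G''(s)+(n-1)G'(s)/s
\]
is at least $1$ on $[a,b]$ and non-negative on $[b,\infty)$. It is bounded on $[0,a]$. As $d_H$ is upper semicontinuous, $\psi:=1_\Omega\,G(d_H/r)$ is a bounded basic Borel function. By Lemma \ref{split}(1), $\Delta^T\psi\ge r^{-2}1_\Omega\,\Lambda(d_H/r)$ as distributions on every local orbit space.

In Walker coordinates \cite{Wa} we have $\Xi=\R\partial_v$ and
\[
g=2\,du\,dv+2a_i\,dx^idu+c\,du^2+h_{ij}\,dx^idx^j,\qquad \partial_va_i=\partial_vh_{ij}=0 .
\]
The volume element is $\sqrt{\det h}\,du\,dv\,dx$. For $\chi$ supported in such a chart, $\Box_g\chi-\Delta_h\chi$ is the $v$-derivative of a compactly supported function. Integrating first over $v$, we obtain for $\chi\ge0$
\[
\int_X\psi\,\Box_g\chi\ \ge\ r^{-2}\int_\Omega\chi\,\Lambda(d_H/r).
\]
Summing over a partition of unity gives $\int_\Omega\Lambda(d_H/r)\le0$, and the claim follows.
\end{proof}

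Let $L$ be a compact leaf which, on one given side, is not a limit of compact leaves. Reversing $V$ and $Z$ if necessary, we assume that $Z$ points to that side. Its flow gives a collar $L\times[0,\varepsilon)$ with coordinates $(z,w)$.

The holonomy group of $L$ on this side has polynomial growth by Prop.~\ref{tame}, so it is abelian \cite{PT}. Its generators have no common fixed point $w>0$ near $0$. Hence one of them has no fixed point $w>0$ near $0$. Otherwise we would obtain common fixed points inductively, by iterating one generator on a common fixed point of the preceding ones. By the theorems of Szekeres and Kopell \cite[Sec.~4.1]{Na}, the holonomy group lies in the flow of a $C^1$ vector field on $[0,\varepsilon)$ which is smooth and non-zero for $w>0$.

On a smaller collar we can therefore write $\theta=F\mu$. Here $F$ is a $C^1$ function which vanishes exactly on $L$, and $\mu$ is a smooth closed, non-exact form on $\{w>0\}$, where $F>0$. Represent the class of $\mu$ by the pullback of a form $\omega$ as in Lemma \ref{forms}, and write
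\[
\mu=\omega-dt .
\]
Then $\partial t/\partial w=-1/F$. After adding a constant to $t$, the pair $(z,t)$ gives coordinates on a punctured collar $\mathcal C=L\times[0,\infty)$, with $t\to\infty$ at $L$.

Along the leaves $dt=\omega$ and $d\log F=\alpha$, while $\partial_t\log F=-\partial_wF$ is bounded. Put $F_0(t):=F(z_0,t)$ for a fixed $z_0$. Then $F(z,t')$ is uniformly comparable to $F_0(t)$ for $|t-t'|\le1$. Since $w=\int_t^\infty F$, we also have
\begin{equation}\label{summable}
\int_0^\infty F_0(t)\,dt<\infty .
\end{equation}

\begin{proposition}\label{attract}
The function $\omega(V)$ has no zeros on $L$. After shrinking $\mathcal C$, the function $Vt$ is therefore bounded away from zero. We call the collar attracting if $Vt>0$ and repelling if $Vt<0$.
\end{proposition}

\begin{proof}
Suppose instead that $\omega=g(\xi,\cdot)$ with $\xi\ne0$ parallel. Let $Y$ be the vector field on $L$ with $\eta(Y)=0$ which projects to $\xi/|\xi|^2\in S$. It satisfies $\omega(Y)=1$, commutes with $V'$, and preserves the transverse metric. Moreover, $\mathcal L_Y\eta=Y\lrcorner\,d\eta$ vanishes on $V'$. So the differential of its time-$s$ map has norm $O(1+s)$. The field $\tilde Y:=Y+\partial_t$ on $\mathcal C$ is tangent to the leaves. Let $\Psi_s$, $s\ge0$, be its flow.

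\emph{Step 1: $t$ is unbounded on the orbit of almost every point of $\mathcal C$.}
Let $H_R$ be the union of the orbits meeting $\{t>R\}$, and put $\Omega:=X\setminus\bigcap_RH_R$. The function $t$ is Lipschitz along the leaves. By sliding, $\Omega$ is a union of leaves, and $\{d_{H_R}\le aR\}\subset H_{R/2}$ for some $a>0$ and all large $R$. Following $\tilde Y$ shows that $d_{H_R}\le bR$ on $\{t\le R\}$ for some $b>a$. Lemma \ref{doubling} gives
\[
\vol(\Omega\cap\{t\le R\})\le C\vol(\Omega\cap H_{R/2})\longrightarrow0\qquad(R\to\infty).
\]
Hence $\Omega\cap\mathcal C$ is a null set.

\emph{Step 2: near $L$, the bundle $E$ is smooth and flat.}
By Step 1 and Lemma \ref{rank}, $k=k(L)$ on a dense subset of $\mathcal C$. Every leaf meeting $\mathcal C$ accumulates on $L$. By semicontinuity, $k=k(L)$ on the open union $U$ of these leaves. So $E$ is smooth on $U$ and on $\mathcal C\cup L$.

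Let $\nabla^E$ be the projection of $\nabla^S$ to $E$. The second fundamental form of $E$ in $S$ is a multiple of $\theta$, so the curvature $R^E$ is the $E$-component of $R^S$. It vanishes along the leaves. Thus $R^E=\theta\wedge\mathcal T$ for a bounded $\mathfrak{so}(E)$-valued $1$-form $\mathcal T$ on the leaves. By \eqref{basiccurv} and the Bianchi identity, $\mathcal T(V)=0$ and $R^E$ is invariant under the flow of $V$. Hence $f|\mathcal T|$ is constant along orbits. Along a path in $\mathcal C$ inside a leaf, $f$ is a constant multiple of $F$. We show that $\mathcal T=0$ near $L$.

Suppose first that the periods of $\omega$ form a cyclic group. For a leaf $L'$, each component of $L'\cap\mathcal C$ is then a half-cylinder with compact boundary. By Cor.~\ref{ends} there are at most two of them. An orbit in $L'$ on which $t$ is unbounded is proper in $L'$, by Lemma \ref{weil}. So it has a half-orbit inside $\mathcal C$ on which $t$ is unbounded. There $\inf f=0$, so $\mathcal T$ vanishes on this orbit. By Step 1, $\mathcal T=0$ on $\mathcal C$.

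Suppose now that the periods are dense. Since the leaves are given by $dt=\omega$, every leaf in $U$ is dense near $L$. By Step 1 there are orbit segments inside $\mathcal C$ joining points $p_R\in\{t=1\}$ to $\{t=R\}$, for all $R>1$. Sliding these segments gives $|\mathcal T(q)|\le C(r)F_0(R)$ whenever $d(q,p_R)\le r$. So $\mathcal T$ vanishes on the whole leaf through a limit point of the $p_R$, and hence near $L$.

\emph{Step 3: a contradiction.}
Shrink $\mathcal C$ so that $E$ is flat on it. Then $\xi$ extends to a $\nabla^E$-parallel section on $\mathcal C\cup L$. The form $\omega':=g(\xi,\cdot)$ is closed along the leaves and annihilates $V$. The difference $\beta:=\omega'-\omega$ annihilates $\partial_t$ and vanishes on $TL$. So it tends to zero as $t\to\infty$, in a product metric on $\mathcal C$. We have $d\beta=\mu\wedge\nu$ with $\nu:=F\,(Z\lrcorner\,d\beta)$. Along the leaves $\nu$ is closed and of size $O(F_0)$. Define
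\[
\sigma:=-\int_0^\infty\nu(\tilde Y)\circ\Psi_s\,ds .
\]
By \eqref{summable}, $\sigma$ is continuous and tends to zero as $t\to\infty$.

The leafwise differential of $-\int_0^T\nu(\tilde Y)\circ\Psi_s\,ds$ is $\nu-\Psi_T^*\nu$. Locally uniformly, $|\Psi_T^*\nu|=O((1+T)F_0(T))$. By \eqref{summable} this tends to zero along a sequence $T\to\infty$. Hence $d\sigma=\nu$ along the leaves, and the continuous form $\beta+\sigma\mu$ is closed as a distribution. It tends to zero as $t\to\infty$, so its periods vanish. Therefore $\beta+\sigma\mu=d\psi$ for a $C^1$ function $\psi=o(t)$.

Along the leaves $d(t+\psi)=\omega'$. So $t+\psi$ is a proper function on $\mathcal C$ which is constant along the orbits. The orbits through points with large $t$ thus stay in compact subsets of $\mathcal C$. This contradicts Step 1.
\end{proof}

\begin{proposition}\label{compactcase}
If $L$ is a compact leaf, then $X$ has an infinite cyclic cover which is homotopy equivalent to $L$. Moreover, the closure of every orbit meets a compact leaf.
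\end{proposition}

\begin{proof}
The union of the compact leaves is closed by Haefliger's theorem \cite[Ch.~6]{CC}. A compact leaf close to another one is a graph over it along the flow of $Z$. By compactness, finitely many compact leaves, including $L$, cut $X$ into pieces of two kinds: products of a leaf with an interval, and pieces without compact leaves in their interior. By adding two cuts, we can place any given non-compact leaf in a piece of the second kind.

Let $W$ be a piece of the second kind. By Prop.~\ref{attract} its boundary leaves have disjoint collars, each attracting or repelling. The \emph{basin} of a collar is the open union of the orbits meeting it. By sliding it is a union of leaves. By Cor.~\ref{ends} every interior leaf accumulates on $\partial W$, so the basins cover the interior of $W$.

Points of a basin are wandering, so all limit sets of orbits lie in $\partial W$. Every interior orbit therefore converges forwards to an attracting boundary leaf and backwards to a repelling one. The basins of different attracting collars are disjoint, and the interior is connected. Hence there is exactly one attracting boundary leaf $L_+$, and similarly exactly one repelling leaf $L_-$.

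The set $W\setminus L_-$ is the increasing union of the backward translates of a collar of $L_+$. So $L_+\hookrightarrow W$ is a homotopy equivalence, and so is $L_-\hookrightarrow W$. All pieces thus have two boundary components, whose inclusions are homotopy equivalences. The pieces are arranged in a cycle, and unwinding it gives the required cover.
\end{proof}

\section{Minimal Foliations with Holonomy}

In this section all leaves are dense and $\mathcal X^\perp$ has no invariant transverse measure. By Deroin and Kleptsyn \cite{DK}, some leaf then contains a loop $\gamma_0$ whose holonomy has derivative less than one. The bundle $E$ is smooth of constant rank $k$. We will extend the developing maps of the leaves to a single map on $\tilde X$.

Let $P$ be the orthonormal frame bundle of $E$. Parallel transport lifts $\mathcal X^\perp$ and $\phi_s$ to $P$. For $y\in\R^k$ let $\Phi_y:P\to P$ be the parallel transport, for time one, along the horizontal geodesic whose initial velocity has coordinates $y$. This diffeomorphism maps orbits to orbits and preserves their order.

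Fix a minimal set $\mathcal P\subset P$ of the lifted foliation. It projects onto $X$. We regard $\tilde L$ as the universal cover of a leaf in $\mathcal P$, so that $D\circ\Phi_y=D+y$. For $q=\phi_sp$ define the signed affine distance\footnote{Points of an orbit are always taken together with their parameter $s$.}
\[
\delta(p,q):=\int_0^sf(\phi_rp)\,dr .
\]

Prescribing values and frames along a transversal extends $D$, near any compact part of $\tilde L$, to a smooth map $\hat D$ which is a developing map on each nearby leaf. We call the differential of $\hat D$ along $\tilde L$ a \emph{jet}. Two extensions differ by an isometry of $\R^k$ depending on the leaf. So two jets differ by $\zeta(D)\,\theta/f$, where $\zeta$ is a Killing field of $\R^k$, and we identify their difference with $\zeta$. Put $|\zeta|_x:=|\zeta(x)|+|d\zeta|$.

For $p\in\tilde L$ let $J_p$ be the jet of the extension whose value is constant, and whose frame is $\nabla^E$-parallel, along the $Z$-curve through $p$.

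\begin{lemma}\label{jets}
\begin{enumerate}
\item If $d(p,q)\le r$, then $|J_q-J_p|_{D(p)}\le C(r)f(p)$.
\item If $p,q$ lie on one orbit, $p_t:=\Phi_{ty}p$ and $q_t:=\Phi_{ty}q$, then
\[
\tfrac{d}{dt}\,\delta(p_t,q_t)=\skal{(J_{q_t}-J_{p_t})(D(p_t))}{y}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $f(p)=1$ and $D(p)=0$. Then $J_q-J_p$ depends continuously on the frame at $p$ and on the initial velocity of a geodesic from $p$ to $q$. Compactness gives (1).

For a jet $J$ let $Y^J$ be the $g$-gradient of $\skal{\hat D}{y}$ along $\tilde L$. Since $\hat D$ is basic, the gradient lies in $\Xi^\perp$. For every $W\in TX$, the symmetry of the Hessian gives
\[
g(\nabla_VY^J,W)=g(\nabla_WY^J,V)=-g(Y^J,\nabla_WV)=0 .
\]
Thus $[V_0,Y^J]=0$, so the local flow of $Y^J$ preserves $\delta$. The horizontal vector at $p$ with coordinates $y$ is
\[
Y^{J_p}(p)=Y^J(p)+\skal{(J_p-J)(D(p))}{y}\,V_0 .
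\]
Subtracting these formulas at $q_t$ and $p_t$ proves (2).
\end{proof}

\begin{lemma}\label{steps}
There are a closed ball $B\subset\R^k$ of positive radius with center $y$ and a number $\bar s$ with the following property. For all $p\in\mathcal P$ and $y'\in B$, some $s$ with $|s|\le\bar s$ satisfies
\[
f(\phi_s\Phi_{y'}p)\le f(p)/2 .
\]
Moreover, either $y=0$, or
\begin{equation}\label{complete}
\frac{\delta(p,\phi_sp)}{f(p)+f(\phi_sp)}\longrightarrow\infty\quad\text{uniformly in $p$ as $s\to\infty$.}
\end{equation}
\end{lemma}

\begin{proof}
By compactness of $\mathcal P$ it suffices to find $y$ such that each $p\in\mathcal P$ has some $s$ with $f(\phi_s\Phi_yp)<f(p)/2$. We use the distortion lemma of Schwartz and Sacksteder \cite{Sa}: if $f$ is integrable along a ray of bounded speed in a leaf, then the holonomy along the ray is defined on a fixed interval, where its derivative is uniformly comparable to $f$.

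Suppose that $f$ is integrable along some half-orbit. Its lifts to the nearby leaves have transverse speed $O(f)$, hence finite transverse length, and $f\to0$ along them. By sliding, $\inf f=0$ on every orbit in these leaves. By minimality this holds in all leaves, and we take $y=0$.

Otherwise \eqref{complete} follows from Dini's theorem. Let $c$ be the ray which runs through $\gamma_0$ repeatedly, lifted to $\mathcal P$. Along it $f(c(t))=O(e^{-at})$ with $a>0$. Also $D(c(t))=ty_*+O(1)$ for some $y_*$, since $\gamma_0$ acts on $\R^k$ by an isometry.

Fix $\varepsilon>0$. From all points of a small neighborhood of $c(0)$ in $\mathcal P$ there start rays which approach the projection of $c$ exponentially. Their frames stay close to those of $c$, so their displacement in $\R^k$ is within $\varepsilon t+O(1)$ of $ty_*$. By minimality every $p\in\mathcal P$ is at bounded distance from this neighborhood. Hence for every $T$ there is a point $q$ in the leaf of $p$ with
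\[
\log\frac{f(q)}{f(p)}\le-aT+C_\varepsilon,\qquad d^T(q,\Phi_{Ty_*}p)\le\varepsilon T+C_\varepsilon+d_0 .
\]
Move $q$ horizontally to the orbit of $\Phi_{Ty_*}p$. This increases $\log f$ by at most $\|\alpha\|_\infty(\varepsilon T+C_\varepsilon+d_0+1)$. So $y=Ty_*$ works if $\varepsilon$ is small and $T$ is large.
\end{proof}

A \emph{chain} with controls $y_i\in B$ is a sequence
\[
p_{i+1}=\phi_{s_i}\Phi_{y_i}p_i,\qquad |s_i|\le\bar s,\qquad f(p_{i+1})\le f(p_i)/2 .
\]
It is a \emph{$y$-chain} if all controls equal $y$. Chains exist for every initial point and all controls.

More generally, a sequence in $\tilde L$ is \emph{descending} if $d(p_i,p_{i+1})$ is bounded and $f(p_i)\to0$ exponentially. By Lemma \ref{jets}(1) the jets $J_{p_i}$ then converge, and we call their limit the \emph{limit} of the sequence. The limit $J$ of a chain satisfies
\begin{equation}\label{tail}
|J-J_{p_i}|_{D(p_i)}\le Cf(p_i).
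\end{equation}

\begin{proposition}\label{unique}
All descending sequences in $\tilde L$ have the same limit.
\end{proposition}

\begin{proof}
\emph{Step 1: steering.}
Let $J$ be a limit, $p\in\tilde L$ and $\varepsilon>0$. We claim that for all large $i$ the orbit of $\Phi_y^ip$ contains a point from which every chain $(p_l)$ satisfies
\begin{equation}\label{close}
|J_{p_l}-J|_0+(1+|D(p_l)|)f(p_l)\le\varepsilon\quad\text{for all }l .
\end{equation}
Start at a late term $q$ of a descending sequence with limit $J$. For large $i$, a chain of $i$ steps leads from $q$ to the fiber $D=D(p)+iy$. A horizontal path of length at most $d_0+1$ leads on to the required orbit. Along all this and any subsequent chain, the total change of the jet is $O((1+|D(q)|)f(q))$, by Lemma \ref{jets}(1). The second term of \eqref{close} obeys the same bound. This proves the claim.

\emph{Step 2: two distinct limits differ by a constant field $\zeta$ with $\skal\zeta y\ne0$.}
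Let $J\ne J'$ be limits. Choose points $p,q$ on one orbit which satisfy \eqref{close} for $J$ and $J'$ respectively. Name them so that $\delta(p,q)\ge0$, and put $\zeta:=J'-J$. Run chains from $p$ and $q$ with the same controls. Then $p_i$ and $q_i$ lie on one orbit. Write $x_i:=D(p_i)$ and $\delta_i:=\delta(p_i,q_i)$. Lemma \ref{jets} gives
\begin{equation}\label{incr}
\delta_{i+1}-\delta_i=\skal{(J_{q_i}-J_{p_i})(x_i)}{y_i}+O(f(p_i)+f(q_i)).
\end{equation}

The map $\Phi_{y_i}$ preserves order. So if $\delta_i\ge0>\delta_{i+1}$, then $\Phi_{y_i}p_i$ and $\Phi_{y_i}q_i$ are within parameter distance $2\bar s$. In that case $d(p_i,q_i)$ is bounded, and
\begin{equation}\label{cross}
|J_{q_i}-J_{p_i}|_{x_i}\le Cf(p_i).
\end{equation}
Together with \eqref{close} this would give $|\zeta|_0\le C\varepsilon$. Hence, for small $\varepsilon$, we have $\delta_i\ge0$ for all $i$ and all controls.

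Write $\zeta(x)=Ax+e$ with $A$ skew. If $A\ne0$, there are $y',y''\in B$ with $\skal{Ay'}{y''}<0$. Use the control $y'$ for $l$ steps and then $y''$ for $l$ steps. By \eqref{close} and \eqref{incr},
\[
\delta_{2l}=l^2\big(\skal{Ay'}{y''}+O(\varepsilon)\big)+O(l),
\]
where the constant in $O(\varepsilon)$ depends only on $B$. This is negative for small $\varepsilon$ and large $l$. So $A=0$, and any two limits differ by a constant field.

Now consider two chains from points $p,q$ of one orbit with a constant control $y'$. If their limits differ by $\zeta'$, then \eqref{tail} and \eqref{incr} give
\begin{equation}\label{linear}
\delta_i=\delta_0+i\skal{\zeta'}{y'}+O(f(p)+f(q)).
\end{equation}
For the points chosen above, $|\zeta'-\zeta|\le2\varepsilon$ and $\delta_i\ge0$. Hence $\skal\zeta{y'}\ge-C\varepsilon$ for all $y'\in B$. As $y$ is the center of $B$ and $\zeta\neq0$, we obtain $\skal\zeta y\ge c|\zeta|$ for small $\varepsilon$, with $c>0$ depending only on $B$. This proves Step 2.

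Assume from now on that some leaf has two distinct limits. Then $y\ne0$, so \eqref{complete} holds. By \eqref{linear} there are also two $y$-chains $(p_i)$, $(q_i)$ on common orbits with $\delta_i\to\infty$. We order the limits in a leaf by their \emph{height} $\skal{\cdot}{y}$, which is defined up to an additive constant.

\emph{Step 3: monotonicity.}
There is $s_1$ such that, if $q=\phi_sp$ with $s\ge s_1$, every $y$-chain from $q$ has a limit at least as high as every $y$-chain from $p$.

Indeed, suppose that the difference $z$ of the heights is negative. By \eqref{linear} there is a first $i$ with $\delta_{i+1}<0$. By \eqref{tail} and \eqref{cross}, $|z|\le C2^{-i}(f(p)+f(q))$. Then \eqref{linear} gives $\delta_0\le C'(f(p)+f(q))$. For large $s$ this contradicts \eqref{complete}.

\emph{Step 4: a uniform gap.}
There are $c>0$ and $s_2$ with the following property. For every $p\in\mathcal P$, two $y$-chains start on the orbit of $p$, within parameter distance $s_2$ of $p$, whose limits differ in height by at least $cf(p)$.

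Let $C_0$ be $|y|$ times the constant in \eqref{tail}. Call $p$ \emph{split} if its orbit contains points $p',p''$ with
\[
|\skal{(J_{p'}-J_{p''})(D(p))}{y}|>C_0\,(f(p')+f(p'')).
\]
This is an open condition. It implies that $y$-chains from $p'$ and $p''$ have limits of different heights. Following these chains, we see that $\Phi_y^ip$ is split for all large $i$, locally uniformly in $p$.

Conversely, if a leaf has two distinct limits, then by Steps 1 and 2 each of its points has a split iterate under $\Phi_y$. So split points exist. By minimality every leaf of $\mathcal P$ contains one, and hence has two distinct limits. Thus every $p\in\mathcal P$ has a split iterate. By compactness a single iterate $\Phi_y^i$ works for all $p$. Since $\Phi_y^i(\mathcal P)=\mathcal P$, all points are split. Compactness now gives $c$ and $s_2$.

\emph{Step 5: a contradiction.}
Take the two $y$-chains with $\delta_i\to\infty$, and let $z$ be the difference of the heights of their limits. Put $s_3:=s_1+2s_2$. On the orbit segment from $p_i$ to $q_i$ mark points $r_1,\dots,r_l$ at parameter spacing $s_3$. Let the first and last marks have distance between $s_3$ and $2s_3$ from the respective ends. Steps 3 and 4 give $z\ge c\sum_jf(r_j)$. Since $\log f$ is Lipschitz,
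\[
\delta_i\le C\Big(\sum\nolimits_jf(r_j)+f(p_i)+f(q_i)\Big).
\]
So $\delta_i$ is bounded, a contradiction.
\end{proof}

\begin{corollary}\label{develop}
Let $\Gamma:=\pi_1(X)$. There are a homomorphism $\rho:\Gamma\to\Isom(\R^k)$ and a smooth $\rho$-equivariant map $\hat D:\tilde X\to\R^k$ which is a developing map on every leaf.
\end{corollary}

\begin{proof}
Prop.~\ref{unique} singles out a jet along each leaf, independently of the choice of $D$ and $f$. We show that it depends smoothly on the leaf.

Let $I$ be a small transversal contracted by the holonomy $h$ of $\gamma_0$. The lifts of the iterates of $\gamma_0$ give descending sequences. In a smooth trivialization over $I$, the distinguished jet is therefore a smooth jet plus a series
\[
\sum_{i\ge0}(h^i)'(u)\,\operatorname{Ad}\big(\iota(u)\,\iota(hu)\cdots\iota(h^{i-1}u)\big)\,\zeta_0(h^iu).
\]
Here $\iota:I\to\Isom(\R^k)$ and $\zeta_0$ are smooth. All derivatives of $h^i$ decay exponentially, whereas the products and their derivatives grow at most polynomially. So the series converges in $C^\infty$. Every leaf meets $I$, so smoothness holds everywhere.

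Solving a linear differential equation in $\Isom(\R^k)$ along transversals now gives local maps which have the distinguished jet on every leaf. They are unique up to a constant isometry, so they continue to $\tilde X$.
\end{proof}

The measure in the next proof is modeled on Margulis' measure for Anosov flows.

\begin{proposition}\label{minimalcase}
We have $\tilde X\cong\tilde L\times\R$, with the leaves as the slices $\tilde L\times\{u\}$. The group $\Gamma$ is virtually solvable, and $b_1(X)\ge1$.
\end{proposition}

\begin{proof}
The fibers of the developing maps $D$ define a foliation $\mathcal G$ of $P$. Each fiber is compact or an $\R$-bundle over a compact, simply connected $N$. In the second case, loops of bounded length in $N$ are contracted by homotopies of bounded size. As $X$ is compact, the endpoints of their horizontal lifts are at bounded parameter distance. So the fiber is quasi-isometric to a line. In both cases $\mathcal G$ has a non-zero invariant transverse measure \cite{Pl}.

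These measures form a cone with compact convex base, on which the maps $\Phi_y$ induce a continuous linear action of $\R^k$. Apply the Schauder--Tychonoff theorem successively to a dense sequence of elements $y$, each time passing to the subcone of eigenvectors for one eigenvalue. We obtain a common eigenvector with eigenvalues $e^{\skal\ell y}$, for some $\ell\in\R^k$.

By Cor.~\ref{develop}, the pullback of $P$ to $\tilde X$ is $\tilde X\times O(k)$. Local transverse coordinates for $\mathcal G$ are $(u,x,A)$, where $u$ labels the leaves of $\mathcal X^\perp$, $x=\hat D$ and $A\in O(k)$. In them $\Phi_y(u,x,A)=(u,x+Ay,A)$. So the eigenvector has the form $e^{\skal{A\ell}{x}}dx\,d\lambda(u,A)$. For $x\in\R^k$,
\[
\mu_x:=\int_{O(k)}e^{\skal{A\ell}{x}}\,\lambda(\cdot,dA)
\]
is an invariant transverse measure for the lift of $\mathcal X^\perp$ to $\tilde X$, and $\gamma_*\mu_x=\mu_{\rho(\gamma)x}$. The measures $\mu_x$ are mutually equivalent. Their common support is $\Gamma$-invariant, hence full by minimality.

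Horizontal lifts of radial lines give $\tilde X\cong\R^k\times M$, with $M:=\hat D^{-1}(0)$, compatibly with the leaves. Choose a vector field $Z'$ on $X$ with $\theta(Z')=1$ whose lift is tangent to the fibers of $\hat D$. The $\mu_{\hat D(p)}$-measure of the open $Z'$-arc of length one from $p$ is a positive, lower semicontinuous, $\Gamma$-invariant function of $p$. It therefore has a positive lower bound.

So a compact $Z'$-arc in $M$ keeps a bounded length when it is moved by holonomy in $M$, because its $\mu_0$-measure is preserved. It can thus be moved along every path in a leaf of $M$. This means that $Z'$ spans an Ehresmann connection. By \cite{BH}, the simply connected manifold $M$ is the product of a leaf and a $Z'$-curve. This proves the first claim.

The group $\Gamma$ acts minimally on the leaf space $\R$ and preserves its orientation. For an open interval $I$ let $W(I)$ be the span of the vectors $A\ell$ with $(u,A)\in\operatorname{supp}\lambda$ and $u\in I$. Choose $I_0$ with $\dim W(I_0)$ minimal. Then $W$ is constant on the subintervals of $I_0$, and on those of each translate of $I_0$. These translates cover $\R$, so $W:=W(I)$ does not depend on $I$.

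Suppose that $\gamma\in\Gamma$ fixes two points $u_0<u_1$. Choose $x_0,e\in\R^k$ with $\rho(\gamma)^jx_0=x_0+je$ for all $j\in\Z$. Then $\mu_{x_0+je}([u_0,u_1])$ does not depend on $j$, which forces $e\perp W$. Hence $\gamma_*\mu_{x_0}=\mu_{x_0+e}=\mu_{x_0}$. An increasing homeomorphism which has a fixed point and preserves a Radon measure of full support is the identity. So $\gamma$ acts trivially.

By Solodov's theorem \cite[Thm.~2.2.36]{Na}, a minimal action on $\R$ in which non-trivial elements have at most one fixed point is conjugate to an affine action. The image of $\Gamma$ is thus a non-trivial group of increasing affine maps, and $b_1(X)\ge1$. The kernel lies in $\pi_1(L)$, so it is finitely generated and virtually nilpotent by Prop.~\ref{tame}. Hence $\Gamma$ is virtually solvable.
\end{proof}

\section{Betti Numbers and the Fundamental Group}

The following lemma combines known results on Poincar\'e duality groups.

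\begin{lemma}\label{algebra}
Suppose that $\Gamma=\pi_1(X)$ is virtually solvable and that $\tilde X$ is homotopy equivalent to a compact manifold $N$ without boundary. Then $\Gamma$ is virtually polycyclic of Hirsch length $\dim X-\dim N$.
\end{lemma}

\begin{proof}
The cellular chain complex of $\tilde X$ is a finite complex of finitely generated free $\Z\Gamma$-modules, and its homology is finitely generated over $\Z$. If $\Gamma$ is of type $FP_r$, so are these homology modules. Dimension shifting then shows that $H_0=\Z$ is of type $FP_{r+1}$. Hence $\Gamma$ is of type $FP_\infty$. By \cite{Kr} it has a solvable subgroup $\Gamma'$ of finite index and type $FP$.

In the homotopy fibration $N\to\tilde X/\Gamma'\to B\Gamma'$ all spaces are finitely dominated, and the fiber and total space satisfy Poincar\'e duality. Then so does the base, in dimension $\dim X-\dim N$ \cite{Go,Kl}. Finally, a solvable Poincar\'e duality group is polycyclic, with Hirsch length equal to its dimension \cite{Bi}.
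\end{proof}

\begin{theorem}\label{main}
Let $(X,g,V)$ be a compact almost decent spacetime with $\Ric(W,W)\ge0$ for all $W\in\Xi^\perp$.
\begin{enumerate}
\item The universal cover of $X$ is homotopy equivalent to a compact, simply connected manifold $N$ without boundary. The group $\pi_1(X)$ is virtually polycyclic of Hirsch length $h=\dim X-\dim N$.
\item For every $p\in X$,
\[
1\le b_1(X)\le h\le k(p)+2\le\dim X .
\]
In particular, $b_1(X)\le2$ if $\Ric$ is positive definite on $S_p$ at one point $p$.
\item We have $b_1(X)=\dim X$ if and only if $X$ is homeomorphic to a torus. In this case $\nabla^S$ is flat along every leaf.
\end{enumerate}
\end{theorem}

\begin{proof}
By Cor.~\ref{ends} there are three cases.
\begin{itemize}
\item There is a compact leaf $L$. Then Prop.~\ref{compactcase} applies.
\item All leaves are dense and there is an invariant transverse measure. Then the foliation has no holonomy \cite{Sa}. By Novikov's theorem \cite{No}, $\tilde X\cong\tilde L\times\R$, and $\pi_1(X)$ is an extension of some $\Z^r$, $r\ge1$, by $\pi_1(L)$.
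\item All leaves are dense and there is no such measure. Then Prop.~\ref{minimalcase} applies.
\end{itemize}
In each case $b_1(X)\ge1$, and $\tilde X$ is homotopy equivalent to $\tilde L$ for any leaf $L$ in a minimal set. Together with Prop.~\ref{tame} we also find that $\pi_1(X)$ is virtually solvable and that $\tilde L\cong\R^m\times N$. Lemma \ref{algebra} gives (1), with $h=m+1\le k(L)+2$.

Given $p$, we can choose $L$ with $k(L)=k(p)$. In the first case this follows from Prop.~\ref{compactcase} and Lemma \ref{rank}, and otherwise $k$ is constant. The first Betti number of a virtually polycyclic group is at most its Hirsch length. Since $\Ric$ vanishes on $E_p$, (2) follows.

Suppose that $b_1(X)=\dim X$. Then $k\equiv n$, so $\nabla^S$ is flat along the leaves. Moreover, $N$ is a point, so $X$ is aspherical and $\pi_1(X)$ is torsion-free. The kernel of the surjection $\pi_1(X)\to\Z^{n+2}$ has Hirsch length zero and is therefore trivial. Thus $X$ is a homotopy torus. It is homeomorphic to a torus by \cite{HW} in dimensions at least five, by \cite{FQ} in dimension four, and by geometrization in dimension three. The converse is clear.
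\end{proof}

\begin{corollary}
The conclusions of Thm.~\ref{main} hold for a compact almost decent spacetime in each of the following cases: it is Ricci-flat; it has dimension three; or $V$ is parallel and $\Ric(W,W)\ge0$ for all lightlike $W$.
\end{corollary}

\begin{proof}
The first case is clear. In the second, $S$ has rank one, so the transverse Ricci tensor vanishes. In the third, $\Ric(V,\cdot)=0$. For a unit vector $Y\in S$, apply the assumption to $Z+sY-\frac12s^2V$ and let $s\to\infty$. This gives $\Ric(Y,Y)\ge0$.
\end{proof}

The bounds $1$ and $\dim X$ are already attained under the assumptions of \cite[Prop.~3.3]{La}. The following examples show that the additional cases occur.

\begin{example}
Each null direction field of a time-oriented Lorentzian $2$-torus is parallel. Its products with compact orientable Riemannian manifolds of non-negative Ricci curvature give examples with dense leaves, and examples with leaves spiraling onto compact ones.

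Next, let $X$ be a torus bundle over the circle whose monodromy has positive eigenvalues $\tau^{\pm1}\ne1$. In eigencoordinates the metric $2\,dx\,dy+dz^2$ is invariant under $(x,y,z)\mapsto(\tau x,\tau^{-1}y,z+1)$, so it descends to $X$. The line field $\R\partial_x$ is parallel, and the leaves are dense and have holonomy. Here $b_1(X)=1$, and $\pi_1(X)$ is not virtually nilpotent. So ``polycyclic'' cannot be replaced by ``nilpotent'' in Thm.~\ref{main}.
\end{example}

\begin{remark}
For a Riemannian foliation-by-leaves analogue, in which the leaves themselves have non-negative Ricci curvature, see Bolotov \cite{Bo}. There the leaves grow polynomially. In our setting the transverse geometry of the leaves alone is not enough.

Indeed, consider the unit tangent bundle of a closed hyperbolic surface with its anti-de Sitter metric. The weak stable foliation of the geodesic flow is lightlike and totally geodesic, and the horocycles form a transversely flat Riemannian flow in each leaf. Yet $b_1$ is twice the genus. In this example $\Xi$ is not parallel, and Lemma \ref{jets}(2) fails.
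\end{remark}

\begin{remark}
Without the orientability assumptions, Thm.~\ref{main} applies to a finite cover. So $\pi_1(X)$ is still virtually polycyclic and $b_1(X)\le\dim X$. We do not determine the smooth structure of $X$ in the case of equality, and we do not treat the non-compact part of \cite[Cor.~3.2]{La}.
\end{remark}

\end{document}
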